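\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\av}{\lvert\,\cdot\,\rvert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

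\title[On the $C_1^1$ property of Kato and Kuzumaki]
{On the $C_1^1$ property of Kato and Kuzumaki:\\ a proof by classical methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Wittenberg's theorem that $p$-adic fields and totally
imaginary number fields are~$C_1^1$. Beyond basic algebraic geometry and valuation
theory, it uses only the Lang--Weil estimate, Hilbert's irreducibility theorem and
class field theory. In the local case, an elementary lemma on $p$-th powers of
polynomials takes the place of alterations and of the model theory of tame fields.
The global case is reduced to a single cyclic extension of prime degree.
\end{abstract}

\maketitle

\section{Introduction}

In 1986, Kato and Kuzumaki~\cite{KK} proposed to characterise the cohomological
dimension of a field by a family of diophantine conditions~$C_i^q$, formulated in
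terms of Milnor $K$-theory and of hypersurfaces of low degree. This note deals with
the case $i=q=1$.

For a scheme~$X$ of finite type over a field~$k$, let $N_1(X/k)$ be the subgroup
of~$k^*$ generated by the norms from all finite extensions $E/k$ with
$X(E)\neq\varnothing$. The field~$k$ is said to be~$C_1^1$ if $N_1(X/k')=k'^*$
whenever $k'/k$ is finite and $X\subset\PP^n_{k'}$ is a hypersurface of degree
$d\leq n$. The conjecture of~\cite{KK} predicts this for perfect fields of
cohomological dimension~$2$. For general $i$, $q$ and~$k$ the conjecture is false
(see~\cite{Me}, \cite{CTM}). However, Wittenberg \cite[Corollaire~5.5,
Th\'eor\`eme~6.1]{Wi} proved the following theorem, of which only cases of prime
degree had been obtained in~\cite{KK}.

\begin{thm*}[Wittenberg]
Every $p$-adic field and every totally imaginary number field is~$C_1^1$.
\end{thm*}

The existing proofs depend on difficult general theorems. Over a $p$-adic field,
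\cite{Wi} uses de~Jong's equivariant alterations~\cite{dJ}, together with Lang's
theorem on maximal unramified extensions~\cite{La}. A second proof, due to
Gambardella and Kartas~\cite{GK} and based on~\cite{Ka}, produces a valuation from
the special fibres of all models of~$X$. It then turns this valuation into a point
by means of Kuhlmann's Ax--Kochen--Ershov principle for tame fields~\cite{Ku16},
which itself rests on the generalised stability theorem and on henselian
rationality \cite{Ku10}, \cite{Ku19}. To reach number fields, \cite{Wi} appeals in
addition to the theorems of Hironaka, of Gabber--de~Jong and of
Hirzebruch--Riemann--Roch, and to a local-global theorem of Kato and
Saito~\cite{KS}. Izquierdo~\cite{Iz} shortened this passage by combining Hilbert's
irreducibility theorem with a theorem of Demarche and Wei~\cite{DW} on the
Tate--Shafarevich groups of multinorm tori.

Our aim is to prove the full theorem with classical tools: the Lang--Weil estimate,
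Hilbert's irreducibility theorem, local class field theory, and the norm theorem and
reciprocity law for cyclic extensions of number fields. We use no form of
resolution of singularities, alteration, semistable reduction or local
uniformisation, no stability theorem, no model theory and no cohomology of tori.
As in~\cite{Wi}, all that matters about a hypersurface of degree $d\leq n$, singular
or not, is the equality $\chi(X,\sO_X)=1$.

There are two simplifications. Locally, we start from a valuation, as
in~\cite{Ka}, but we do not try to uniformise it or to describe the valued field.
We only move it, one variable at a time, until it becomes divisorial, while
preventing its residue field from acquiring a given finite field. Galois theory
reduces this to a question about $p$-th powers in a rational function field, and
that question is settled by writing a polynomial as a $p$-th power plus monomials of
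degrees prime to~$p$. Globally, we work with a character of $k^*/N_1(X/k)$ instead
of an element. After a finite extension, the character vanishes on the norms from
a cyclic extension of prime degree, and so is a linear combination of norm residue
symbols. We show that the coefficients are all equal; the reciprocity law then
forces the character to vanish.

The text is organised as follows. In~\S\ref{sec:dev} we reprove the small part of
the d\'evissage of \cite{ELW} and~\cite{Wi} that we need. The deformation of
valuations is carried out in~\S\ref{sec:def}. We treat $p$-adic fields
in~\S\ref{sec:loc}, where we obtain at no extra cost the strong $C_1^1$ property,
left open in~\cite{Wi} and first proved in~\cite{GK}. Number fields are the subject
of~\S\ref{sec:glob}. The statements about norm groups are all known; only the
proofs are claimed to be new, and borrowed steps are identified where they occur.

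\medskip
\emph{Conventions.}
A $p$-adic field is a finite extension of~$\Q_p$. For a point~$x$ of a $k$-scheme of
finite type, closed or not, $k_x$ denotes the algebraic closure of~$k$ in~$k(x)$.
In \S\S\ref{sec:def}--\ref{sec:loc}, absolute values are real-valued and
ultrametric, and extend the $p$-adic absolute value of~$\Q$. The maximal ideal of a
local ring~$V$ is written~$\m_V$.

\section{D\'evissage of Euler characteristics}
\label{sec:dev}

The two statements of this section, and their proofs, are versions of
\cite[Propositions~2.1 and~3.3]{Wi}; the method comes from~\cite{ELW}.

\begin{prop}
\label{prop:dev}
Let~$X$ be a proper scheme over a field~$k$ and let~$m$ be an integer. Assume that
every integral closed subscheme $Z\subset X$ admits a proper birational morphism
$f:Z'\to Z$, with~$Z'$ integral, such that~$m$ divides $\chi(Z',\sO_{Z'})$.
Then~$m$ divides $\chi(X,\sF)$ for every coherent sheaf~$\sF$ on~$X$.
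\end{prop}

\begin{proof}
We use induction on the dimension of the support of~$\sF$. In the Grothendieck
group, $\sF$ is a combination of sheaves~$\sO_Z$, with~$Z$ integral and contained in
this support (see \cite[\S8]{BS}), so we may take $\sF=\sO_Z$. The sheaves
$f_*\sO_{Z'}/\sO_Z$ and $R^if_*\sO_{Z'}$, for $i>0$, have supports of smaller
dimension. By the Leray spectral sequence,
$\chi(Z,\sO_Z)\equiv\chi(Z',\sO_{Z'})\equiv0$ modulo~$m$.
\end{proof}

\begin{cor}
\label{cor:const}
Let~$X$ be a proper $k$-scheme. An integer that divides $[k_x:k]$ for every point
$x\in X$ divides $\chi(X,\sO_X)$.
\end{cor}

\begin{proof}
Take for~$Z'$ the normalisation of~$Z$. If~$x$ is the generic point of~$Z$, the
groups $H^i(Z',\sO_{Z'})$ are vector spaces over~$k_x$.
\end{proof}

If $X\subset\PP^n_k$ is a hypersurface of degree $d\leq n$, all cohomology groups of
its ideal sheaf $\sO(-d)$ vanish, whence
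\begin{equation}
\label{eq:chi}
\chi(X,\sO_X)=1.
\end{equation}

\begin{remark}
For such a hypersurface and any prime~$p$, Corollary~\ref{cor:const} gives a
point~$x$ with $[k_x:k]$ prime to~$p$. If~$k$ is perfect and its absolute Galois
group is pro-$p$, the closure of~$x$ is then geometrically integral. So
$X(k)\neq\varnothing$ if~$k$ is also pseudo-algebraically closed. This is how the
pro-$p$ case of Ax's conjecture is proved in \cite[\S3]{Wi}; we have nothing to
simplify there.
\end{remark}

\section{A deformation theorem for invariant absolute values}
\label{sec:def}

Let~$\Omega$ be an algebraically closed field with an absolute value. Put
$B=\Omega(t)$, with~$t$ transcendental, and fix an algebraic closure~$\overline B$
of~$B$.

\begin{thm}
\label{th:def}
Let~$\av$ be an absolute value on~$\overline B$ that extends the one on~$\Omega$ and
has the same residue field. Let~$\sigma$ be an isometric automorphism
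of~$\overline B$ such that $\sigma(\Omega)=\Omega$ and $\sigma(t)=t$, and let
$M\subset\overline B$ be a finite extension of~$B$. Then the absolute value
of~$\Omega$ has an extension~$w$ to~$\overline B$ whose residue field is
transcendental over that of~$\Omega$ and which satisfies $w(\sigma y)=w(y)$ for all
$y\in M$.
\end{thm}

We need the following textbook facts (see \cite[Chapter~II, \S\S7--9]{Ne}). The
extensions of an absolute value to a Galois extension are conjugate. If $M/B$ is
finite and Galois, the stabiliser $D\subset\Gal(M/B)$ of an absolute value of~$M$ is
the Galois group of the extension of completions $\widehat M/\widehat B$, so that
$M^D=M\cap\widehat B$. If moreover the residue field of~$B$ is algebraically closed,
the maximal tamely ramified subextension~$T$ of $\widehat M/\widehat B$ has degree
prime to~$p$, this degree is the index of the value groups, and $\Gal(\widehat M/T)$
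is a $p$-group. Finally, put $\theta=|p|^{p/(p-1)}$. The binomial series shows that
in a complete field,
\begin{equation}
\label{eq:binom}
|z-1|<\theta\quad\Longrightarrow\quad z\text{ is a $p$-th power}.
\end{equation}

The \emph{Gauss absolute value of radius~$r$} on a rational function field
$\Omega(s)$ is given on polynomials by $|\sum c_js^j|_r=\max|c_j|r^j$. When $r=|c|$
with $c\in\Omega^*$, it is the only extension for which $s/c$ is a unit whose residue
is transcendental over the residue field of~$\Omega$.

\begin{lem}
\label{lem:poly}
Any $h\in\Omega[s]$ can be written $h=g^p+e$, where $g,e\in\Omega[s]$ and all the
monomials of~$e$ have degree prime to~$p$. If~$h$ is a $p$-th power in the
completion of $\Omega(s)$ for~$\av_r$, any such decomposition satisfies
$|e|_r\leq\theta|h|_r$.
\end{lem}

\begin{proof}
Write $h=\sum_{j=0}^{pN}h_js^j$ and look for $g=\sum_{j=0}^Nb_js^j$. The coefficient
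of~$s^{pj}$ in~$g^p$ is $b_j^p+pQ_j(b)$, where~$Q_j$ is a form of degree~$p$ with
integer coefficients. The $N+1$ homogeneous equations
\[
b_j^p+pQ_j(b)=h_{pj}z^p\qquad(0\leq j\leq N)
\]
in the $N+2$ unknowns $b_0,\dots,b_N,z$ have a nonzero solution in~$\Omega$. We cannot
have $z=0$, as one sees from the equation for which~$|b_j|$ is largest. Scaling to
$z=1$ gives~$g$.

Suppose now that $h=u^p$ in the completion; we may assume $e\neq0$. The derivation
$\partial=s\,d/ds$ satisfies $|\partial f|_r\leq|f|_r$ for polynomials, hence for
rational functions, and so extends to the completion with the same bound. Our
condition on~$e$ gives $|\partial e|_r=|e|_r$. Put $\mu=\max(|u|_r,|g|_r)$. From
\[
\partial e=p\,(u^{p-1}-g^{p-1})\,\partial u+p\,g^{p-1}\,\partial(u-g)
\]
we get $|e|_r\leq|p|\,\mu^{p-1}|u-g|_r$. Multiplying these inequalities over the~$p$
choices of~$u$ yields $|e|_r^p\leq|p|^p\mu^{p(p-1)}|e|_r$. Thus
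$|e|_r\leq\theta\mu^p\leq\theta\max(|h|_r,|e|_r)$, and we conclude because
$\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:def}]
Hats will denote completions for~$\av$. Let $\rho=\inf_{a\in\Omega}|t-a|$. There are
two cases.
\begin{enumerate}
\item[(A)] \emph{The infimum is not attained.} For $b\in\Omega$, we have
$|t-b|=|a-b|$ as soon as $|t-a|<|t-b|$. Hence $|B^*|=|\Omega^*|$, a divisible group.
\item[(B)] \emph{We have $\rho=|t-a|$ for some $a\in\Omega$.} Then
$\rho\notin|\Omega^*|$. Indeed, if $\rho=|c|$, then $(t-a)/c$ has the same residue as
some $c'\in\Omega$, and $|t-a-cc'|<\rho$. As $|\Omega^*|$ is divisible, nonzero
monomials in $t-a$ of different degrees have different absolute values. So
$|\sum c_j(t-a)^j|=\max|c_j|\rho^j$ and $|B^*|=|\Omega^*|\times\rho^{\Z}$.
\end{enumerate}
For $r>\rho$, choose $a\in\Omega$ with $|t-a|<r$ and let~$\av_r$ be the Gauss
absolute value of radius~$r$ in the variable $t-a$. It satisfies
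\begin{equation}
\label{eq:gauss}
|t-b|_r=\max(r,|a-b|)=\max(r,|t-b|)\qquad\text{for all }b\in\Omega.
\end{equation}
Since polynomials split over~$\Omega$, this formula shows that~$\av_r$ is
independent of~$a$, is invariant under~$\sigma$, and converges pointwise on~$B$
to~$\av$ as $r\to\rho$.

\begin{lem}
\label{lem:limit}
Let $h\in\Omega[t]$. If~$h$ is a $p$-th power in the completion of~$B$ for~$\av_r$,
for values $r>\rho$ arbitrarily close to~$\rho$, then~$h$ is a $p$-th power
in~$\widehat B$.
\end{lem}

\begin{proof}
We may assume $h\neq0$. By~\eqref{eq:binom}, it is enough to write $h=g^p+e$ with
$|e|<\theta|h|$.

In case~(A), formula~\eqref{eq:gauss} gives $|h|_r=|h|$ for~$r$ close to~$\rho$. Fix
such an~$r$ for which~$h$ is a $p$-th power, and apply Lemma~\ref{lem:poly} in a
variable $s=t-a$ with $|s|<r$. As~$e$ has no constant term, either $e=0$ or
$|e|<|e|_r\leq\theta|h|$.

In case~(B), apply Lemma~\ref{lem:poly} in a variable $s=t-a$ with $|s|=\rho$.
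Letting~$r$ tend to~$\rho$ gives $|e|\leq\theta|h|$, and in particular $|h|=|g|^p$.
The inequality is strict, because $\theta|g|^p$ lies in $|\Omega^*|\rho^{p\Z}$
and~$|e|$ does not.
\end{proof}

Choose $r_i\in|\Omega^*|$ strictly decreasing to~$\rho$, and an extension~$w_i$
of~$\av_{r_i}$ to~$\overline B$ for each~$i$. Fix a nonprincipal ultrafilter on the
set of indices; limits and the words ``almost all'' will refer to it. For
$y\in\overline B{}^*$, the minimal polynomials of~$y$ and~$y^{-1}$ over~$B$ show that
the numbers $w_i(y)^{\pm1}$ are bounded. Hence $\lim w_i$ is an absolute value
on~$\overline B$. It agrees with~$\av$ on~$B$, so after composing all the~$w_i$ with
one element of $\Gal(\overline B/B)$ we may assume that it equals~$\av$. Put
$w_i'=w_i\circ\sigma$. Then
\begin{equation}
\label{eq:two}
w_i\text{ and }w_i'\text{ extend }\av_{r_i},\qquad\lim w_i=\lim w_i'=\av.
\end{equation}
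We shall deduce from~\eqref{eq:two} alone, with no further reference to~$\sigma$,
that $w_i=w_i'$ on~$M$ for almost all~$i$. For any such~$i$, the theorem holds with
$w=w_i$.

Enlarging~$M$, we assume $M/B$ Galois. Let $D=\Gal(\widehat M/\widehat B)$. We first
reduce to the case where~$D$ is a $p$-group. Let~$T$ be the maximal tamely ramified
subextension and~$n$ its degree. In case~(A), we have $n=1$. In case~(B), we have
$|T^*|=|\Omega^*|\times\rho^{\frac1n\Z}$, and the units of~$T$ are $n$-th powers by
Hensel's lemma, so $T=\widehat B(s)$ with $s^n=t-a$. On $\Omega(s)$, both~$w_i$
and~$w_i'$ induce the Gauss absolute value of radius~$r_i^{1/n}$, by its
characterisation in terms of residues. We may therefore replace $t$, $r_i$, $M$ by
$s$, $r_i^{1/n}$, $M(s)$. This preserves~\eqref{eq:two} and replaces~$D$ by the
$p$-group $\Gal(\widehat M/T)$.

By weak approximation, there is $z\in M$ with $|z|<1$ and $|\tau z|>1$ for all
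$\tau\in\Gal(M/B)\setminus D$. For almost all~$i$, these finitely many inequalities
also hold for~$w_i$ and for~$w_i'$. For such~$i$, evaluating at~$z$ shows that any
$\tau\in\Gal(M/B)$ such that $w_i\circ\tau$ equals~$w_i$ or~$w_i'$ on~$M$ belongs
to~$D$. Thus the stabiliser~$D_i$ of~$w_i|_M$ is contained in~$D$, and~$w_i'|_M$ is
conjugate to~$w_i|_M$ under~$D$. It remains to see that $D_i=D$ for almost all~$i$.

If not, one maximal subgroup $D'\subset D$ contains~$D_i$ for almost all~$i$. It is
normal of index~$p$, so Kummer theory gives $y\in M^{D'}\setminus M^D$ with
$y^p\in M^D\subset\widehat B$. Choose $h\in B$ such that $|h/y^p-1|<\theta$.
Multiplying~$y$ by a denominator of~$h$, and~$h$ by its $p$-th power, we may assume
$h\in\Omega[t]$. For almost all~$i$, we have $w_i(h/y^p-1)<\theta$, and~$y$, being
fixed by~$D_i$, lies in the completion of~$B$ for~$\av_{r_i}$. By~\eqref{eq:binom},
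$h$ is a $p$-th power in these completions. Lemma~\ref{lem:limit} now shows that~$h$
is a $p$-th power in~$\widehat B$, and then so is~$y^p$, by~\eqref{eq:binom} again.
As~$\Omega$ contains the $p$-th roots of unity, $y\in M\cap\widehat B=M^D$, a
contradiction.
\end{proof}

\begin{remark}
Reducing to Kummer extensions of degree~$p$ and removing $p$-th powers from their
generators is a familiar strategy; see \cite{Ku10}, \cite{Ku19} and~\cite{Te}, where
it leads to much finer results. The decomposition in Lemma~\ref{lem:poly} is an exact
form of Matignon's $p$-Taylor expansions~\cite{Ma}. For $p=2$, it is used to find
best approximations by squares in \cite{FY} and~\cite{GP}.
\end{remark}

\section{Every \texorpdfstring{$p$}{p}-adic field is \texorpdfstring{$C_1^1$}{C11}}
\label{sec:loc}

Let~$K$ be a $p$-adic field, $R$ its ring of integers, $\pi$ a uniformiser
and~$\kappa$ the residue field. Write~$\kappa_m$ for the extension of~$\kappa$ of
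degree~$m$.

\begin{definition}[{\cite[D\'efinition~5.1]{Wi}}]
The \emph{residual index} of a nonempty $K$-scheme~$X$ of finite type is the largest
integer~$m$ such that~$\kappa_m$ embeds in the residue field of every finite
extension $E/K$ with $X(E)\neq\varnothing$.
\end{definition}

The valuations of the norms from~$E$ are the multiples of the residue degree
of~$E/K$. So the valuations of the elements of $N_1(X/K)$ are the multiples of the
residual index. The following result is \cite[Th\'eor\`eme~5.2]{Wi}; it is the step
for which equivariant alterations were needed.

\begin{thm}
\label{th:res}
Let~$X$ be a nonempty proper $K$-scheme, of residual index~$m$. Then~$m$ divides
$\chi(X,\sF)$ for every coherent sheaf~$\sF$ on~$X$.
\end{thm}

The main point is that the property defining~$m$ extends from finite extensions
of~$K$ to arbitrary valued extensions. Statements of this kind are obtained in
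\cite{Ku04} and~\cite{Ka} from the model theory of tame fields. We derive ours from
Theorem~\ref{th:def}.

\begin{lem}
\label{lem:spec}
Let~$X$ and~$m$ be as above. Let $L/K$ be a field extension with
$X(L)\neq\varnothing$ and let~$V$ be a valuation ring of~$L$ dominating~$R$. Then the
residue field of~$V$ contains~$\kappa_m$.
\end{lem}

\begin{proof}
Suppose that it does not. We replace~$V$ successively by a real valuation, by a
divisorial valuation, and by the valuation of a finite extension of~$K$.

Let~$\p$ be the largest prime ideal of~$V$ not containing~$\pi$ and~$\q$ the smallest
one containing~$\pi$. Then $(V/\p)_\q$ is a valuation ring of rank~$1$
dominating~$R$. Its residue field does not contain~$\kappa_m$, since a finite
subfield would lie in the integrally closed ring $V/\q$ and would embed in
$V/\m_V$. By the valuative criterion of properness applied to $V_\p\supset K$, the
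scheme~$X$ has a point over the fraction field of $V/\p$, hence over a subfield
finitely generated over~$K$. Changing~$L$, we may thus assume that $L/K$ is finitely
generated, of transcendence degree~$n$ say, and that the absolute value of~$K$ has
an extension to~$L$ whose residue field does not contain~$\kappa_m$.

Among these extensions, choose one, $\av$, whose residue field has the largest
transcendence degree~$\delta$ over~$\kappa$. Lift a transcendence basis of the
residue field to $t_1,\dots,t_\delta\in L$ and complete it to a transcendence basis
$t_1,\dots,t_n$ of $L/K$. We claim that $\delta=n$. Suppose that $\delta<n$.
Extend~$\av$ to an algebraic closure~$\overline L$ and let
$\Omega\subset\overline L$ be the algebraic closure of $K(t_1,\dots,t_{n-1})$. The
residue field of~$\overline L$ is algebraic over that of~$\Omega$, hence equal to
it. Let $\zeta\in\Omega$ be a root of unity of order prime to~$p$ whose residue
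generates~$\kappa_m$. It does not lie in the completion of~$L$, so some isometric
$\sigma\in\Gal(\overline L/L)$ moves it; note that $|\sigma\zeta-\zeta|=1$. Let~$w$
be given by Theorem~\ref{th:def} for $t=t_n$ and $M=\Omega L$. As $\overline L/L$ is
algebraic, the residue field of $w|_L$ has transcendence degree greater
than~$\delta$. By maximality it contains~$\kappa_m$, so $w(\zeta-y)<1$ for some
$y\in L$. Applying~$\sigma$ gives $w(\sigma\zeta-y)<1$, hence
$|\sigma\zeta-\zeta|<1$. This contradiction proves the claim.

The last step is standard (compare \cite[\S9.1, Corollary~9]{BLR} and
\cite[Lemmes~4.6 and~5.3]{Wi}). The integral closure~$A$ of $R[t_1,\dots,t_n]$ in~$L$
is finite over this ring, as~$L$ has characteristic~$0$. Since $\delta=n$, the prime
ideal $\mathfrak r=\{a\in A:|a|<1\}$ lies over $\pi R[t_1,\dots,t_n]$. It therefore
has height~$1$, and~$A_{\mathfrak r}$ is a discrete valuation ring. After inverting
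an element of $A\setminus\mathfrak r$, we may assume that $\mathfrak r=\varpi A$ is
principal, that~$\pi$ is a unit times a power of~$\varpi$, that $A/\varpi A$ is
regular and that $X(A[1/\varpi])\neq\varnothing$. Let~$\kappa_c$ be the algebraic
closure of~$\kappa$ in the fraction field of $A/\varpi A$. Then $m\nmid c$, and
$\Spec(A/\varpi A)$ is a geometrically irreducible variety over~$\kappa_c$. By the
Lang--Weil estimate~\cite{LW}, it has a point over~$\kappa_{cN}$ for every
large~$N$. Taking~$N$ prime to~$m$, we find a maximal ideal~$\m$ of~$A$,
containing~$\varpi$, such that $A/\m$ does not contain~$\kappa_m$. The local
ring~$A_\m$ has a regular system of parameters $\varpi,u_1,\dots,u_n$. The quotient
$A_\m/(u_1,\dots,u_n)$ is a discrete valuation ring dominating~$R$, with
uniformiser~$\varpi$ and finite residue field $A/\m$. The fraction field~$E$ of its
completion is thus a finite extension of~$K$. It has residue field $A/\m$ and
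satisfies $X(E)\neq\varnothing$, contrary to the definition of~$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:res}]
We check the hypothesis of Proposition~\ref{prop:dev}. Let $Z\subset X$ be an
integral closed subscheme, with function field~$L$. Let $P\in R[T]$ be a monic lift
of an irreducible polynomial of degree~$m$ over~$\kappa$. By Lemma~\ref{lem:spec},
for every valuation ring~$V$ of~$L$ dominating~$R$ there is $h\in L$ with
$P(h)\in\m_V$.

These elements~$h$ can be taken from a finite set $\{h_1,\dots,h_r\}$ independent
of~$V$. This is clear if~$P$ has a root in~$L$. Otherwise, $\pi$ is a unit of the ring
$R[1/P(h):h\in L]$, since if it were not, this ring would be contained in a valuation
ring dominating~$R$. Hence $1/\pi\in R[1/P(h_1),\dots,1/P(h_r)]$ for some
$h_1,\dots,h_r$, and no~$V$ contains all the $1/P(h_j)$.

By Chow's lemma, there is a proper birational morphism $Z_1\to Z$ with~$Z_1$ integral
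and closed in some~$\PP^N_K$. Let~$\sZ$ be the reduced closure of the image of
\[
\Spec(L)\longrightarrow\PP^N_R\times_R(\PP^1_R)^r,
\]
where the last~$r$ components are the~$h_j$. This is an integral scheme, projective
and flat over~$R$, whose generic fibre~$Z'$ maps birationally onto~$Z$. Let~$y$ be a
point of its special fibre~$Y$. Choose a valuation ring~$V$ of~$L$
dominating~$\sO_{\sZ,y}$ and an index~$j$ with $P(h_j)\in\m_V$. As~$P$ is monic,
$h_j\in V$. The morphism $h_j:\sZ\to\PP^1_R$ therefore does not send~$y$ to infinity,
and $h_j(y)$ is a root of~$P$ in the residue field of~$y$. Thus all residue fields
of~$Y$ contain~$\kappa_m$. By Corollary~\ref{cor:const}, the integer~$m$ divides
$\chi(Y,\sO_Y)$, which equals $\chi(Z',\sO_{Z'})$ by flatness.
\end{proof}

\begin{cor}
\label{cor:loc}
For every proper scheme~$X$ over a $p$-adic field~$K$ and every coherent sheaf~$\sF$
on~$X$, the integer $\chi=\chi(X,\sF)$ kills $K^*/N_1(X/K)$. In particular, $K$
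is~$C_1^1$.
\end{cor}

\begin{proof}
We may assume~$X$ nonempty. Then $N_1(X/K)$ contains~$K^{*d}$ for some $d\geq1$, so
$U=N_1(X/K)\cap R^*$ is open in~$R^*$. Let~$\pi$ be any uniformiser. By the existence
theorem of local class field theory, the open subgroup of finite index
$\pi^{\Z}U\subset K^*$ is the norm group of a finite extension $K'/K$. This extension
is totally ramified, since~$\pi$ is a norm. Theorem~\ref{th:res}, applied over~$K'$,
gives an element of $N_1(X_{K'}/K')$ of valuation~$\chi$. Its norm to~$K$ lies both
in $N_1(X/K)$ and in $\pi^\chi U$. Hence $\pi^\chi\in N_1(X/K)$. As the uniformisers
generate~$K^*$, the first assertion follows. The second then results
from~\eqref{eq:chi}.
\end{proof}

\begin{remark}
The first assertion of Corollary~\ref{cor:loc} is the strong $C_1^1$ property. In
passing from valuations to models and comparing Euler characteristics, we have
followed the pattern of \cite{Ka} and~\cite{GK}. The ring $R[1/P(h):h\in L]$, which
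replaces their compactness argument, is modelled on the Kochen and holomorphy rings
of~\cite{PR}. For the device of treating each uniformiser by means of a totally
ramified extension, see \cite[\S3.4]{GK} and~\cite{GS}.
\end{remark}

\section{Every totally imaginary number field is \texorpdfstring{$C_1^1$}{C11}}
\label{sec:glob}

\begin{thm}
\label{th:glob}
Let~$X$ be a proper scheme over a number field~$k$. If $\chi(X,\sO_X)=1$ and if
$X(k_v)\neq\varnothing$ for every real place~$v$, then $N_1(X/k)=k^*$. In particular,
every totally imaginary number field is~$C_1^1$.
\end{thm}

The second assertion follows from the first and from~\eqref{eq:chi}.

Here is what we use from class field theory (see \cite[Chapters~VI and~VII]{CF}).
Let $L/k$ be cyclic of prime degree~$\ell$ and identify its Galois group
with~$\F_\ell$. Let~$S_k$ be the set of places of~$k$ that do not split in~$L$. For
$v\in S_k$, the norms from $L\otimes_kk_v$ have index~$\ell$ in~$k_v^*$. Writing
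$(a)_v\in\F_\ell$ for the norm residue symbol of $a\in k^*$, Hasse's norm theorem and
Artin's reciprocity law give an exact sequence
\begin{equation}
\label{eq:cft}
L^*\xrightarrow{\;N_{L/k}\;}k^*\xrightarrow{\;a\mapsto((a)_v)\;}
\bigoplus_{v\in S_k}\F_\ell\xrightarrow{\;\sum\;}\F_\ell\longrightarrow0.
\end{equation}
In particular~$S_k$ is not empty. If $E/k$ is a finite extension not containing~$L$,
the same applies to $LE/E$, which has the same Galois group. The places of~$S_E$ lie
over places of~$S_k$, and
\begin{equation}
\label{eq:norm}
(N_{E/k}\,b)_v=\sum_{w\in S_E,\ w\mid v}(b)_w\qquad(b\in E^*,\ v\in S_k).
\end{equation}

We also need two well-known ways of producing algebraic points. Both are used by
Izquierdo~\cite{Iz} for the same problem.

\begin{lem}
\label{lem:points}
Let~$k$ be a number field and~$W$ a $k$-scheme of finite type.
\begin{enumerate}
\item If~$W$ has a point over a finite extension~$F$ of a completion of~$k$, it has a
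point over a finite extension of~$k$ contained in~$F$.
\item If~$W$ is geometrically integral and $M/k$ is finite, then~$W$ has a point over
a finite extension of~$k$ linearly disjoint from~$M$.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic~$0$, an integral variety has a dense open subset of the form
$\{Q(t,y)=0,\ b(t)\neq0\}$, where $t=(t_1,\dots,t_r)$ and~$Q$ is irreducible and monic
in~$y$.

For~(1), let~$F_0$ be the algebraic closure of~$k$ in~$F$; it is dense in~$F$. Take the
above description for the closure in~$W_{F_0}$ of the given point. This point is
generic in its closure, so it has coordinates $(t,y)$ with~$y$ a simple root. By the
implicit function theorem, the root persists in~$F$ when~$t$ is moved to a nearby
element of~$F_0^r$, and it then lies in~$F_0$.

For~(2), the polynomial~$Q$ is irreducible over~$M$. Hilbert's irreducibility theorem,
in the form of \cite[Corollary~12.2.3]{FJ}, provides $t\in k^r$ such that $b(t)\neq0$
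and $Q(t,y)$ is irreducible in~$M[y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glob}]
The group $k^*/N_1(X/k)$ has finite exponent. If it is not trivial, there are a
prime~$\ell$ and a nonzero homomorphism $\varphi:k^*\to\F_\ell$ vanishing on
$N_1(X/k)$. For a finite extension $E/k$, put $\varphi_E=\varphi\circ N_{E/k}$. This
homomorphism vanishes on $N_1(X_E/E)$. It is zero if $X(E)\neq\varnothing$, and
nonzero if $[E:k]$ is prime to~$\ell$. Whenever it is nonzero, we are free to replace
$(k,X,\varphi)$ by $(E,X_E,\varphi_E)$.

We do so twice. By Corollary~\ref{cor:const}, some $x\in X$ has $[k_x:k]$ prime
to~$\ell$. The normalisation~$W$ of the closure of~$x$ is geometrically integral
over~$k_x$. Replacing~$k$ by~$k_x$, we may assume that a geometrically integral
$k$-variety~$W$ maps to~$X$; this persists under further extensions. Next, take a
finite Galois extension $k'/k$ with $X(k')\neq\varnothing$, and let~$k_0$ be the fixed
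field of a Sylow $\ell$-subgroup. There is a tower $k_0\subset\dots\subset k_r=k'$ of
cyclic extensions of degree~$\ell$. As $\varphi_{k_0}\neq0$ and $\varphi_{k'}=0$, we
may replace~$k$ by the last~$k_j$ with $\varphi_{k_j}\neq0$. We then have a cyclic
extension $L/k$ of degree~$\ell$ with $\varphi_L=0$.

By~\eqref{eq:cft}, $\varphi$ is a linear form on a subspace of
$\bigoplus_{v\in S_k}\F_\ell$. Extending it to the whole space, we find
$c_v\in\F_\ell$ such that
\[
\varphi(a)=\sum_{v\in S_k}c_v\,(a)_v\qquad\text{for all }a\in k^*.
\]
We shall show that~$c_v$ does not depend on~$v$. By~\eqref{eq:cft}, this gives
$\varphi=0$, the desired contradiction.

Call a finite extension~$E$ of~$k$, inside a fixed algebraic closure,
\emph{admissible} if $X(E)\neq\varnothing$ and $L\not\subset E$. For such an~$E$,
formula~\eqref{eq:norm} gives
\[
0=\varphi_E(b)=\sum_{w\in S_E}c_{w|_k}\,(b)_w\qquad\text{for all }b\in E^*.
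\]
By~\eqref{eq:cft} for $LE/E$, the family $((b)_w)$ can be any finitely supported
family with sum zero. Hence~$c_{w|_k}$ takes the same value for all $w\in S_E$; call
it~$c(E)$. If $E\subset E'$ are both admissible, then $c(E)=c(E')$, since~$S_{E'}$ is
nonempty and lies over~$S_E$.

The value $c(E)$ is in fact independent of~$E$. Given admissible~$E_1$ and~$E_2$,
Lemma~\ref{lem:points}~(2), applied to~$W$, provides an extension~$E$ linearly
disjoint from $LE_1E_2$ with $X(E)\neq\varnothing$. The fields $E$, $EE_1$ and~$EE_2$
are then admissible, and
\[
c(E_1)=c(EE_1)=c(E)=c(EE_2)=c(E_2).
\]

Finally, let $v\in S_k$. We have $N_1(X_{k_v}/k_v)=k_v^*$, by Corollary~\ref{cor:loc}
if~$v$ is finite and by hypothesis if~$v$ is real. As the norms from $L\otimes_kk_v$
form a proper subgroup of~$k_v^*$, the scheme~$X$ has a point over some finite
extension $F/k_v$ in which~$L$ does not embed over~$k$. By Lemma~\ref{lem:points}~(1),
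it has a point over a finite extension~$E$ of~$k$ that embeds in~$F$. This extension
is admissible, and the place of~$E$ induced by~$F$ belongs to~$S_E$ and lies
over~$v$. Therefore $c_v=c(E)$, which does not depend on~$v$.
\end{proof}

\end{document}
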